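\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textsc{#1.}\ }{\ \textsc{q.e.d.}\medskip}
\newcommand{\CZF}{\textbf{CZF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Injective Sets without Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aczel, van den Berg, Granstr\"om and Schuster showed that constructive ZF (CZF) is consistent with the statement that the only injective sets are the singletons. Their proof rests on the consistency of a uniformity principle, which comes from a realizability model.

We prove the same theorem directly, with a Kripke model whose nodes are the finite words in $0$, $1$ and $*$. The argument is self-contained and is carried out in CZF itself, so it gives consistency relative to CZF. It uses no computability theory, no category theory and no choice principle.
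\end{abstract}

\section{Introduction}

Why should an injective set be unable to have two elements? Given $u$ and $v$ in such a set, and any proposition, there is an element that equals $u$ if the proposition is true and equals $v$ if it is false. Suppose now that the proposition is so new that the elements of the set cannot depend on it. Then that element equals both $u$ and $v$. In this note we make this into a proof of the following result of Aczel, van den Berg, Granstr\"om and Schuster \cite[Corollary 10]{ABGS}: \emph{if} \CZF{} \emph{is consistent, then it remains so when one adds that the only injective sets are the singletons; hence it does not prove that there are enough injective sets.}

The original proof derives the added statement in a few lines from the general uniformity principle
\begin{equation}\tag{GUP}
\forall x\,\exists y\in a\,\varphi(x,y)\ \rightarrow\ \exists y\in a\,\forall x\,\varphi(x,y)\,.
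\end{equation}
The work lies in the consistency of GUP, which is quoted from van den Berg and Moerdijk \cite{BM}. Their model is built from the subcountable maps of the effective topos, and is related to realizability models of Streicher \cite{Str} and Lubarsky \cite{Lub06}. Lubarsky's is the most direct version we know. It requires a program for each axiom, the recursion theorem for equality and set induction, and countable choice for strong collection; and it is set in second-order arithmetic, which is stronger than \CZF. In univalent type theory, de Jong and Escard\'o \cite{dJE} have recently shown that a nontrivial small injective type entails a resizing principle. That this principle is unprovable they obtain, following Swan, from a bound on proof-theoretic strength.

We bypass GUP altogether. The realizability construction is replaced by an ordinary Kripke model in which the sets present at a word of length $n$ depend only on its first $n$ letters. Appending a letter then provides the new proposition. The special features of the model enter through two facts about words: compatible words can be merged, and the beginning of a word can be overwritten without changing the rest. Apart from the soundness of Kripke semantics and definition by set recursion, everything we need is proved below.

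Our names and forcing clauses are the standard ones; see \cite[Section 2]{Lub05} and, for forcing over \CZF, Gambino \cite{Gam}. The closest earlier construction is the first model of Lubarsky \cite{Lub05}, and it is his idea that sets which stop changing satisfy subset collection without satisfying power set. Jeon and Hanson \cite{JH} carry out a modification of that model within \CZF. Lubarsky's model is linearly ordered, so it satisfies weak excluded middle, and $2$ is injective in it by \cite[Theorem 8]{ABGS}. What we add is a branching frame, and the argument that this frame makes injective sets collapse.

\section{Preliminaries}

\subsection{Constructive Set Theory}

We work in \CZF, whose axioms are listed in the appendix. A formula is \emph{restricted} if all its quantifiers are bounded by sets. Assertions about arbitrary formulas are to be read as schemes. Induction and recursion along the transitive closure of $\in$ are available in \CZF{} \cite{AR}. As usual $0=\emptyset$ and $1=\{0\}$.

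\subsection{Injective Sets}

A set $E$ is \emph{injective} if, whenever $X\subseteq Y$ are sets, each map $X\rightarrow E$ has an extension $Y\rightarrow E$. There are \emph{enough injective sets} if each set admits a one-to-one map into an injective set. Singletons are plainly injective. The test set $\{0,1,t\}$ in the next proof is borrowed from \cite[proof of Lemma 6]{ABGS}.

\begin{lemma}\label{test}
An injective set $E$ is inhabited, and for all $u,v\in E$ and every set $t$,
\[
\exists y\in E\,\bigl((t=0\rightarrow y=u)\wedge(t=1\rightarrow y=v)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Extending the empty map from $0$ to $1$ yields an element of $E$. For the second claim, extend the map $0\mapsto u$, $1\mapsto v$ from $\{0,1\}$ to $\{0,1,t\}$, and let $y$ be the value at $t$.
\end{proof}

\noindent
Under GUP a single $y$ works for all $t$, and taking $t=0$ and $t=1$ gives $u=y=v$. This recovers \cite[Theorem 9]{ABGS}, of which we make no use.

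\section{Words and Forcing}

A \emph{node} is a finite word in the digits $0,1$ and the letter $*$, which marks a digit not yet chosen. We write $\eps$ for the empty word, $|p|$ for the length of $p$, and $p\cut n$ for the first $n$ letters of $p$ when $|p|\geq n$. We say that $q$ \emph{extends} $p$, and write $q\geq p$, if $q$ arises from $p$ by appending letters and replacing stars by digits. Two nodes have a common extension unless there is a position at which one has $0$ and the other has $1$. This is decidable; and if there is a common extension, then merging the digits gives a least one, whose length is that of the longer node.

By recursion, an \emph{$n$-name} is a set of pairs $(r,x)$ in which $r$ is a node with $|r|\leq n$ and $x$ is an $n$-name. Every $n$-name is an $(n+1)$-name. For a name $a$ and a node $p$ put
\[
a_p=\{x:(r,x)\in a\text{ for some }r\leq p\}\,.
\]
This set grows with $p$. If $a$ is an $n$-name, then $a_p$ consists of $n$-names, and
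\begin{equation}\label{old}
a_p=a_{p\cut n}\qquad\text{whenever }|p|\geq n\,.
\end{equation}

\emph{The domain at $p$ is the class of $|p|$-names}, and the parameters of a formula evaluated at $p$ are always taken from this class. Atomic formulas are forced as follows:
\begin{align*}
p\Vdash a=b\quad&\text{iff}\quad\text{for all }q\geq p,\quad
\forall x\in a_q\,\exists y\in b_q\,(q\Vdash x=y)\\
&\phantom{\text{iff}\quad\text{for all }q\geq p,}\ \text{ and }\
\forall y\in b_q\,\exists x\in a_q\,(q\Vdash x=y)\,;\\
p\Vdash a\in b\quad&\text{iff}\quad\exists y\in b_p\,(p\Vdash a=y)\,.
\end{align*}
The first clause defines the \emph{set} of nodes forcing $a=b$ by recursion on the two names, using restricted separation at each step. The other clauses are Kripke's. No node forces $\bot$, the connectives $\wedge$ and $\vee$ are evaluated at the node itself, and
\begin{align*}
p\Vdash\varphi\rightarrow\psi\quad&\text{iff}\quad\text{every $q\geq p$ that forces $\varphi$ forces $\psi$}\,;\\
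p\Vdash\exists x\,\varphi(x)\quad&\text{iff}\quad p\Vdash\varphi(x)\text{ for some $|p|$-name }x\,;\\
p\Vdash\forall x\,\varphi(x)\quad&\text{iff}\quad q\Vdash\varphi(x)\text{ for all $q\geq p$ and all $|q|$-names }x\,.
\end{align*}

\begin{lemma}\label{logic}
What is forced at $p$ is forced at every $q\geq p$, and forcing is sound for intuitionistic logic with equality. Moreover,
\begin{align}
p\Vdash\exists x\in a\,\varphi(x)\quad&\text{iff}\quad\exists x\in a_p\,(p\Vdash\varphi(x))\,,\label{ex}\\
p\Vdash\forall x\in a\,\varphi(x)\quad&\text{iff}\quad\forall q\geq p\ \forall x\in a_q\,(q\Vdash\varphi(x))\,.\label{all}
\end{align}
\end{lemma}

\begin{proof}
The domains are inhabited and grow with the node, and forced atomic formulas stay forced. So we have a Kripke structure, and only the equality axioms need checking. Forced equality is reflexive, symmetric and transitive, each by induction on the first name involved. Suppose that $p$ forces $a=a'$, $b=b'$ and $a\in b$. There are $y\in b_p$ with $p\Vdash a=y$, and then $y'\in b'_p$ with $p\Vdash y=y'$; whence $p\Vdash a'\in b'$. Thus equals may be substituted in any formula. This gives (\ref{ex}) and (\ref{all}), since the names forced at $q$ to belong to $a$ are those forced at $q$ to equal a member of $a_q$.
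\end{proof}

The next lemma says that restricted statements about $n$-names ignore all later letters.

\begin{lemma}\label{blind}
Let $\varphi$ be a restricted formula whose parameters are $n$-names. The nodes $p$ with $|p|\geq n$ that force $\varphi$ form a set, and for $|p|\geq n$,
\[
p\Vdash\varphi\quad\text{iff}\quad p\cut n\Vdash\varphi\,.
\]
\end{lemma}

\begin{proof}
We consider only nodes of length $\geq n$. Call a property $U$ of nodes \emph{blind} if $U(p)\leftrightarrow U(p\cut n)$ for all $p$. If $U$ is blind, then so is the property $\forall q\geq p\ U(q)$ of $p$. One direction is clear from $p\cut n\leq p$. For the other, let $U$ hold at all extensions of $p$, and let $q\geq p\cut n$. Overwrite the first $n$ letters of $p$ with those of $q$. The resulting node $q'$ extends $p$, so $U(q')$; and $q'\cut n=q\cut n$, so $U(q)$.

Blindness is also preserved by the connectives and, in view of (\ref{old}), by quantification over $a_p$ for an $n$-name $a$. The clauses for atomic formulas and connectives, together with (\ref{ex}) and (\ref{all}), involve no other operations. The equivalence therefore follows by induction, first on names for $a=b$ and then on $\varphi$. All quantifiers in these clauses range over sets, so the induction on $\varphi$ also yields the first claim, by replacement and restricted separation.
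\end{proof}

\begin{theorem}\label{czf}
Every node forces the axioms of\/ \CZF.
\end{theorem}

\begin{proof}
Fix a node $p$, put $n=|p|$, and let the parameters of the axiom be $n$-names. Each set whose existence is asserted has to be given by an $n$-name. We use (\ref{ex}) and (\ref{all}) throughout.

\smallskip\noindent\emph{Extensionality.}
Written out, $p\Vdash a\subseteq b\wedge b\subseteq a$ is the definition of $p\Vdash a=b$, up to the symmetry of equality.

\smallskip\noindent\emph{Pairing.}
Take $\{(\eps,a),(\eps,b)\}$.

\smallskip\noindent\emph{Union and restricted separation.}
For $|q|\geq n$ put, respectively,
\[
X(q)=\bigcup_{x\in a_q}x_q\qquad\text{or}\qquad X(q)=\{x\in a_q:q\Vdash\varphi(x)\}\,.
\]
This grows with $q$. By (\ref{old}) and Lemma \ref{blind} it is a set of $n$-names, and $X(q)=X(q\cut n)$. Hence the $n$-name $c=\{(r,x):|r|=n,\ x\in X(r)\}$ satisfies $c_q=X(q)$ for all $q\geq p$, as required.

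\smallskip\noindent\emph{Strong infinity.}
Define the $0$-names $\check m=\{(\eps,\check k):k<m\}$ and $w=\{(\eps,\check m):m\in\mathbb N\}$. The first numeral is forced to be empty, and each further one to be the successor of the one before. So $w$ is forced to be inductive. If $q$ forces $y$ to be inductive, then $q\Vdash\check m\in y$ by induction on $m$; whence $q$ forces $w\subseteq y$.

\smallskip\noindent\emph{Set induction.}
Let $p\Vdash\forall a\,((\forall x\in a\,\varphi(x))\rightarrow\varphi(a))$. We show by induction on $a$ that $q\Vdash\varphi(a)$ for all $q\geq p$ such that $a$ is a $|q|$-name. Indeed, the induction hypothesis gives $q\Vdash\forall x\in a\,\varphi(x)$.

\smallskip\noindent\emph{Strong collection and subset collection.}
Let $\theta(a,d)$ abbreviate
\[
(\forall x\in a\,\exists y\in d\,\varphi(x,y))\ \wedge\ (\forall y\in d\,\exists x\in a\,\varphi(x,y))\,.
\]
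Let $a$ be an $n$-name and $q\geq p$; here $\varphi$ may have $|q|$-names as parameters. Say that $(r,y)$ \emph{answers} the element $(r,x)$ of $a$ at $q$ if $y$ is a $|q|$-name and every common extension of $q$ and $r$ forces $\varphi(x,y)$. We need two observations.

\begin{enumerate}
\item[(i)] \emph{If $q\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$, then each $(r,x)\in a$ has an answer at $q$.} If $q$ and $r$ have no common extension, then $(r,0)$ will do. Otherwise their least common extension $s$ has length $|q|$, and $x\in a_s$. So $s\Vdash\varphi(x,y)$ for some $|q|$-name $y$, and $(r,y)$ is an answer.

\item[(ii)] \emph{If at $q$ each element of $a$ has an answer in $d$, and each element of $d$ answers an element of $a$, then $d$ is a $|q|$-name and $q\Vdash\theta(a,d)$.} The first claim is clear. Let $s\geq q$ and $x\in a_s$, say $(r,x)\in a$ with $r\leq s$. An answer $(r,y)\in d$ gives $y\in d_s$ with $s\Vdash\varphi(x,y)$. In the same way each $y\in d_s$ gives $x\in a_s$ with $s\Vdash\varphi(x,y)$.
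\end{enumerate}

For strong collection take $q=p$. By (i), strong collection applied to the relation of answering yields a set $d$ as in (ii).

For subset collection let $b$ be another $n$-name, and put
\[
B=\{r:|r|\leq n\}\times\bigl(\{0\}\cup\{y:\exists r\,(r,y)\in b\}\bigr)\,.
\]
All subsets of $B$ are $n$-names. Suppose that $q\geq p$, that $u$ is a $|q|$-name, and that $q\Vdash\forall x\in a\,\exists y\in b\,\varphi(x,y,u)$. Then in (i) we can take $y\in b_s$, so each element of $a$ has an answer in $B$. Apply subset collection to $a$, $B$ and the relation of being an answer in $B$, with $(q,u)$ as the varying parameter. We get one set $C$ which, for all such $q$ and $u$, contains some $d\subseteq B$ as in (ii). The required $n$-name is $\{(\eps,d):d\in C,\ d\subseteq B\}$.
\end{proof}

\section{Injective Sets and a Fresh Letter}

We write $p0$, $p1$ and $p{*}$ for the word $p$ followed by one more letter. Both $p0$ and $p1$ extend $p{*}$, which extends $p$.

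\begin{theorem}\label{main}
Every node forces that the only injective sets are the singletons.
\end{theorem}

\begin{proof}
By Lemma \ref{logic} and Theorem \ref{czf}, every node forces Lemma \ref{test}. In particular, injective sets are forced to be inhabited. Now let $|p|=n$, let $E,u,v$ be $n$-names, and let $p$ force that $E$ is injective and $u,v\in E$. It remains to prove $p\Vdash u=v$.

The $(n+1)$-name $t=\{(p1,0)\}$ has $t_q=\emptyset$ for $q\geq p0$, and $t_q=\{0\}$ for $q\geq p1$. Thus $p0\Vdash t=0$ and $p1\Vdash t=1$. Applying Lemma \ref{test} to $t$ at the node $p{*}$, we obtain by (\ref{ex}) some $y\in E_{p*}$ with
\[
p0\Vdash y=u\qquad\text{and}\qquad p1\Vdash y=v\,.
\]
But $y$ is an $n$-name, because $E$ is one. By Lemma \ref{blind} we may therefore delete the last letter from both nodes. So $p$ forces $y=u$ and $y=v$; whence $p\Vdash u=v$.
\end{proof}

\begin{corollary}
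If\/ \CZF{} is consistent, then so is \CZF{} together with the statement that the injective sets are exactly the singletons, and \CZF{} does not prove that there are enough injective sets.
\end{corollary}

\begin{proof}
By Lemma \ref{logic} and Theorems \ref{czf} and \ref{main}, a proof of a sentence $\sigma$ in the extended theory translates into a proof of $\eps\Vdash\sigma$ in \CZF. For $\sigma=\bot$ this is a proof of $\bot$. Finally, the extended theory refutes that there are enough injective sets, since $\{0,1\}$ has no one-to-one map into a singleton.
\end{proof}

\section{Appendix: The Axioms of CZF}

The theory \CZF{} is based on intuitionistic first-order logic with equality, in the language of $\in$. Its axioms are the universal closures of the following, with the usual conditions on variables. The formula $\theta(a,d)$ is formed from $\varphi$ as in the proof of Theorem \ref{czf}.

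\begin{enumerate}
\item \textbf{Extensionality.} $a\subseteq b\wedge b\subseteq a\rightarrow a=b$.
\item \textbf{Pairing.} $\exists c\,\forall x\,(x\in c\leftrightarrow x=a\vee x=b)$.
\item \textbf{Union.} $\exists c\,\forall y\,(y\in c\leftrightarrow\exists x\in a\ y\in x)$.
\item \textbf{Restricted Separation.} $\exists c\,\forall x\,(x\in c\leftrightarrow x\in a\wedge\varphi(x))$, for restricted $\varphi$.
\item \textbf{Strong Infinity.} Some inductive set is a subset of every inductive set, where a set is \emph{inductive} if it contains $0$ and is closed under $x\mapsto x\cup\{x\}$.
\item \textbf{Set Induction.} $\forall a\,((\forall x\in a\,\varphi(x))\rightarrow\varphi(a))\rightarrow\forall a\,\varphi(a)$.
\item \textbf{Strong Collection.} $(\forall x\in a\,\exists y\,\varphi(x,y))\rightarrow\exists d\,\theta(a,d)$.
\item \textbf{Subset Collection.} $\exists c\,\forall u\,\bigl((\forall x\in a\,\exists y\in b\,\varphi(x,y,u))\rightarrow\exists d\in c\,\theta(a,d)\bigr)$.
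\end{enumerate}

\noindent
Replacement and induction on $\mathbb N$ for arbitrary formulas follow from these.

\end{document}
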